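\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cov}{\operatorname{cov}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1:}}

\begin{document}
\title[Strong high-order connectivity in random hypergraphs]{Hitting times for strong high-order connectivity in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-uniform hypergraph is $j$-connected if any two $j$-sets of vertices are joined by a walk in which consecutive edges share at least $j$ vertices. We prove that with high probability, at every step of the random hypergraph process, a cheapest way to destroy $j$-connectivity by deleting $j$-sets is to isolate one $j$-set. This holds uniformly for all $k\ge3$ and $1\le j<k\le n$, so $k$ and $j$ may grow arbitrarily with the number $n$ of vertices. For fixed $k$ and $j$ we deduce that the hitting times of $d$-strong $j$-connectivity and of minimum degree $d$ agree with high probability if and only if $j=k-1$ or $d=o(\sqrt n)$. This answers a question of Cooley, Kang and Koch.
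\end{abstract}

\maketitle
\noindent Keywords: \emph{random hypergraphs, strong connectivity, hitting time}\\
Mathematics Subject Classification: 05C65, 05C80

\section{Introduction}

\subsection{Preliminaries and main results}
Bollob\'as and Thomason~\cite{BT} proved that for every $d=d(n)$, with high probability the random graph process becomes $d$-connected at the step at which its minimum degree reaches $d$. Thus the last obstruction to connectivity of any strength is a local one. In this paper we prove the corresponding theorem for high-order connectivity in hypergraphs, with no restriction on the strength, the order or the size of the edges.

Let $k\ge3$ and $1\le j<k\le n$, and let $H$ be a $k$-uniform hypergraph on $V=\{1,\dots,n\}$. Two $j$-sets are \emph{$j$-connected} if there are edges $E_1,\dots,E_m$, with the first $j$-set in $E_1$ and the second in $E_m$, such that $|E_i\cap E_{i+1}|\ge j$ for all $i<m$. To \emph{delete} a family $\cS$ of $j$-sets is to discard these sets and all edges containing one of them; for $j=1$ this is the convention of~\cite{Poole}. Let $\kappa(H)$ be the least size of a family whose deletion leaves two $j$-sets that are not $j$-connected. We call $H$ \emph{$d$-strongly $j$-connected} if $\kappa(H)\ge d$. The \emph{degree} of a $j$-set is the number of edges containing it, $\delta(H)$ is the minimum degree, and a $j$-set of degree $0$ is \emph{isolated}.

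The \emph{random hypergraph process} $\{\cH^k(n,M)\}_M$ inserts the $k$-subsets of $V$ one at a time in a uniformly random order. Cooley, Kang and Koch~\cite{CKK} proved that for fixed $k$ and $j$, with high probability (\emph{whp}) it becomes $j$-connected when its last isolated $j$-set disappears. The case $j=k-1$ is due to Kahle and Pittel~\cite{KP}. The case $j=1$ is due to Poole~\cite{Poole}, who showed more generally that for $j=1$ and fixed $k$ and $d$, the properties $\kappa\ge d$ and $\delta\ge d$ whp appear together. It was suggested in~\cite{CKK} that the same should be true for every $j$. For growing $k$, Bergman and Leskel\"a~\cite{BL} studied the connectivity threshold when $j=1$. Results for random subgraphs of regular graphs, with $d$ fixed, are given in~\cite{DG}.

For large $d$ the degree is the wrong local parameter, since one deletion may destroy several edges at a $j$-set. The \emph{link} $\lk(X)$ of a set $X\subseteq V$ is the hypergraph on $V\setminus X$ with edges $E\setminus X$, where $E$ ranges over the edges containing $X$. A \emph{cover} of a hypergraph $G$ is a set of vertices meeting all its edges, and $\cov(G)$ is the least size of a cover. Define
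\[
\gamma(H):=\min_{|J|=j}\cov(\lk(J)).
\]
Isolating $J$ by deleting other $j$-sets takes exactly $\cov(\lk(J))$ deletions. Indeed, if deleting $\cS$ isolates $J$, then one vertex from each $Q\setminus J$ with $Q\in\cS$ gives a cover. Conversely, given a cover $S$ and $x\in J$, we may delete the sets $J-x+v$ with $v\in S$. Hence
\[
\kappa(H)\le\gamma(H)\le\min\{\delta(H),\,n-k+1\}.
\]
Our main result is that the first inequality is tight throughout the process.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $k\ge3$ and $1\le j<k\le n$, with probability at least $1-C/\log n$ we have
\[
\kappa\big(\cH^k(n,M)\big)=\gamma\big(\cH^k(n,M)\big)\qquad\text{for all }0\le M\le\tbinom nk.
\]
\end{theorem}

For $1\le d\le n-k+1$, let $\tau_\kappa(d)$, $\tau_\gamma(d)$ and $\tau_\delta(d)$ be the first steps at which $\kappa$, $\gamma$ and $\delta$ respectively are at least $d$. Theorem~\ref{thm:main} says that whp $\tau_\kappa(d)=\tau_\gamma(d)$ for all $d$ simultaneously. Since $\tau_\gamma(1)=\tau_\delta(1)$, the case $d=1$ already extends the theorem of~\cite{CKK} to arbitrary $k=k(n)$ and $j=j(n)$. If $j=k-1$, then $\gamma=\delta$ always. For the other values of $j$ we prove the following.

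\begin{theorem}\label{thm:degree}
Fix $k$ and $j$ with $1\le j\le k-2$. Uniformly in $1\le d\le n-k+1$,
\[
\Pr\big(\tau_\gamma(d)=\tau_\delta(d)\big)=\exp\Big(-\frac{(k-j)^2d^2}{2n}\Big)+o(1).
\]
\end{theorem}

Combining the two theorems settles the question from~\cite{CKK}. As usual, $\cH^k(n,p)$ contains each $k$-set independently with probability $p$.

\begin{cor}\label{cor}
Fix $k\ge3$ and $1\le j\le k-1$.
\begin{enumerate}
\item For $1\le d=d(n)\le n-k+1$, we have $\tau_\kappa(d)=\tau_\delta(d)$ whp if and only if $j=k-1$ or $d=o(\sqrt n)$.
\item For fixed $d\ge1$ and $c\in\mathbb R$, and $p=(j\log n+(d-1)\log\log n+c)/\binom n{k-j}$,
\[
\Pr\big(\kappa(\cH^k(n,p))\ge d\big)\to\exp\Big(-\frac{j^{d-1}e^{-c}}{j!\,(d-1)!}\Big).
\]
\end{enumerate}
\end{cor}

Part (2) follows from (1) and \cite[Theorem~2]{CKK}. By that theorem, at this $p$ whp no $j$-set has degree below $d-1$, and the number of $j$-sets of degree $d-1$ is asymptotically Poisson with mean $j^{d-1}e^{-c}/(j!(d-1)!)$.

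\subsection{Methods}
We do not use the smooth set on which the proof in~\cite{CKK} rests. Instead we reduce the problem to ordinary vertex cuts in the links of $(j-1)$-sets. The idea of passing to links comes from Kahle and Pittel~\cite{KP}. For each $s$ we then find a time at which $\gamma$ is still at most $s$, but after which a cut of size $s$ that isolates no vertex is unlikely. This needs lower bounds on independence numbers of links. For these we adapt Frieze's combination of a second moment with a martingale inequality~\cite{Frieze}, and the analysis of the greedy algorithm by Grimmett and McDiarmid~\cite{GM}. When the links are sparse we compare cover numbers at two times instead. The role of overlapping edges at a vertex, which underlies Theorem~\ref{thm:degree}, was pointed out by Poole~\cite{Poole}.

\subsection{Notation and definitions}
Logarithms are natural. Throughout,
\[
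\ell=n-j,\quad r=k-j,\quad u=r+1,\quad N=\tbinom nj,\quad L=\log N,\quad D=\tbinom\ell r.
\]
The link of a $j$-set is $r$-uniform on $\ell$ vertices, and that of a $(j-1)$-set is $u$-uniform on $\ell+1$ vertices. For links, \emph{connected} and \emph{component} have their ordinary meaning. A vertex set is \emph{independent} if it contains no edge.

We run the process in continuous time. The $k$-sets receive independent exponential birth times of mean $1$, and $\cH_t$ consists of those born by time $t$. We write $G(v,t)$ for the random $r$-uniform hypergraph on $v$ vertices with edge probability $1-e^{-t}$, so the link of a $j$-set in $\cH_t$ is distributed as $G(\ell,t)$.

Besides Chernoff's bound we use two standard inequalities. Let $f$ be a function of $v$ independent variables which changes by at most $1$ when one variable is changed. Then~\cite{McD}
\begin{equation}\label{eq:mcd}
\Pr(f\ge\EE f+x)\le e^{-2x^2/v}.
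\end{equation}
If the variables are Bernoulli and their means sum to at most $\mu$, then Freedman's inequality~\cite{Freedman} for the exposure martingale gives
\begin{equation}\label{eq:freedman}
\Pr(|f-\EE f|\ge x)\le2\exp\Big(-\frac{x^2}{2\mu+2x/3}\Big).
\end{equation}

\section{Links and auxiliary estimates}

An \emph{$s$-cut} of $H$ is a pair $(I,S)$, where $I$ is a $(j-1)$-set and $S\subseteq V\setminus I$ is an $s$-set, such that $\lk(I)-S$ is disconnected.

\begin{lemma}\label{lem:link}
If $\kappa(H)<\gamma(H)$, then $H$ has an $s$-cut for some $s<\gamma(H)$.
\end{lemma}

\begin{proof}
Let $\cS$ be a separating family with $|\cS|<\gamma(H)\le\ell$. The Johnson graph, in which two $j$-sets are adjacent if they share $j-1$ vertices, is connected, edge-transitive and $j\ell$-regular. The vertex-connectivity of a connected edge-transitive graph equals its minimum degree~\cite{Watkins}, so this graph stays connected when $\cS$ is removed. Hence there are $j$-sets $I+x$ and $I+y$ outside $\cS$ which are not $j$-connected after $\cS$ is deleted.

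Call $Q\in\cS$ \emph{exceptional} if $Q\subseteq I+x+y$. Such a $Q$ contains both $x$ and $y$. From every other $Q\in\cS$ choose a vertex outside $I+x+y$, and let $S$ be the set of chosen vertices. Let $G$ be $\lk(I)-S$, with all edges containing both $x$ and $y$ removed if some $Q$ is exceptional. For each edge $e$ of $G$, the edge $I\cup e$ survives the deletion of $\cS$. So $x$ and $y$ lie in different components of $G$.

If no $Q$ is exceptional, then $(I,S)$ is the required cut. Otherwise $|S|+1\le|\cS|<\gamma(H)$. Then $x$ is not isolated in $G$, or else $S+y$ would cover $\lk(I+x)$. So the component of $x$ contains another vertex, which is separated from $y$ in $G-x=\lk(I)-(S+x)$. Thus $(I,S+x)$ is the required cut.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\cK_1,\dots,\cK_v$ be families of $k$-sets with $t|\cK_i\cap\cK_{i'}|\le\theta\le1$ for $i\ne i'$. Let $E_i$ be a decreasing event determined by the edges of $\cH_t$ in $\cK_i$, with $\Pr(E_i)\ge q$. Then the probability that no $E_i$ occurs is at most $1/(vq)+O(\theta)$.
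\end{lemma}

\begin{proof}
Fix $i\ne i'$. Let $F_i$ and $F_{i'}$ be the events that $E_i$ and $E_{i'}$ hold once all edges in $\cK_i\cap\cK_{i'}$ are removed. These events are independent, $E_i\subseteq F_i$, and $\Pr(E_i)\ge e^{-\theta}\Pr(F_i)$; the same holds for $i'$. So $\Pr(E_i\cap E_{i'})\le e^{2\theta}\Pr(E_i)\Pr(E_{i'})$, and Chebyshev's inequality completes the proof.
\end{proof}

The next lemma is a version of the usual count of rooted trees.

\begin{lemma}\label{lem:trees}
Let $W$ be a set of vertices, let $g\ge2$, and suppose that $\Delta:=t\binom{|W|-1}r\ge1$. There is a collection $\cT_g$ of connected $u$-uniform hypergraphs in $W$, each with at least $g$ vertices, such that every connected $u$-uniform hypergraph in $W$ with at least $g$ vertices contains a member of $\cT_g$, and
\[
\sum_{F\in\cT_g}t^{e(F)}\le|W|(4\Delta)^g.
\]
\end{lemma}

\begin{proof}
Explore from a root, processing vertices in order of discovery and breaking ties by label. For as long as possible, add an edge containing the current vertex and an undiscovered vertex. Stop once at least $g$ vertices have been discovered. Let $\cT_g$ be the set of possible outcomes. At most $g$ vertices are processed and at most $g$ edges are added. There are $|W|$ roots, and at most $\binom{2g}g\le4^g$ possibilities for the numbers of edges added at the successive vertices. Given these numbers and the earlier edges, there are at most $\binom{|W|-1}r$ choices for each edge.
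\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}

In this section $k$ and $j$ are fixed and $r\ge2$. Let $U_J$ be the time at which the $j$-set $J$ gains its $d$-th edge, and let $U=\max_JU_J$. We must estimate $\Pr(\gamma(\cH_U)\ge d)$.

The order in which the $r$-sets enter $\lk(J)$ is uniformly random. It is independent of the degree process $\deg_t(J)$ and of the birth times of the $k$-sets not containing $J$. The first $d$ of these $r$-sets have cover number $d$ if and only if they are pairwise disjoint; let $\pi$ be the probability of this event. For $d\le d_0:=\lceil\sqrt n\log n\rceil$,
\[
\pi=\prod_{i=0}^{d-1}\frac{\binom{\ell-ir}r}{D-i}=(1+o(1))e^{-r^2d^2/(2n)}.
\]
If $d\ge d_0$, then $\pi\le e^{-\log^2n}$ by monotonicity. So whp no $j$-set has this property, and then $\gamma(\cH_U)<d$, as required. From now on let $d<d_0$.

Build a matching in $\lk(J)$ greedily in order of birth, and let $Z_J$ be the number of edges rejected before it has size $d$. Thus $\Pr(Z_J=0)=\pi$. Whatever the past, each edge is rejected with probability at most $\beta:=2r^2d/\ell$, since at most $r^2dD/\ell$ of the $r$-sets meet the current matching and at least $D/2$ do not. Hence
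\begin{equation}\label{eq:Z}
\Pr(Z_J\ge i)\le\tbinom{d+i-1}i\beta^i\le(d\beta)^i.
\end{equation}
Let $\omega=\log\log n$ and $p_y(t)=\Pr(\deg_t(J)=y)$, and define $t_0$ by $\Pr(\deg_{t_0}(J)<d)=\omega/N$. By Chernoff's bound, $Dt_0=O(d+\log n)$. Two $j$-sets lie in $O(D/n)$ common $k$-sets, so whp $U>t_0$ by Lemma~\ref{lem:second}. Note also that
\begin{equation}\label{eq:ratio}
p_{y+1}(t)/p_y(t)=(D-y)(e^t-1)/(y+1).
\end{equation}

\case1 $d\le n^{1/10}$.

If $U>t_0$ and $\gamma(\cH_U)<d$, then some $J$ has $Z_J\ge\max\{1,\deg_{t_0}(J)-d+1\}$. By~\eqref{eq:Z} and~\eqref{eq:ratio}, the expected number of such $J$ is at most
\[
\omega d\beta+N\sum_{i\ge1}p_{d-1+i}(t_0)(d\beta)^i\le\omega d\beta+\omega\sum_{i\ge1}(2Dt_0d\beta)^i=o(1).
\]
So whp $\gamma(\cH_U)\ge d$, as required.

\case2 $n^{1/10}<d<d_0$.

Let $g=\lceil\log^3n\rceil$ and $t_1=2d/D$. By the first bound in~\eqref{eq:Z}, whp $Z_J<g$ for all $J$. Moreover, whp $U\le t_1$ and no two $j$-sets lie in $g$ common edges of $\cH_{t_1}$.

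Let $E_J$ be the event that at time $U_J$ every $j$-set $J'\ne J$ lies in at least $d+g$ edges not containing $J$. These events are disjoint, and $E_J$ is independent of $Z_J$. If $E_J$ holds and $Z_{J'}<g$ for all $J'$, then $\gamma(\cH_U)\ge d$ if and only if $Z_J=0$. So it suffices to show that whp some $E_J$ holds, for then $\Pr(\gamma(\cH_U)\ge d)=\pi+o(1)$.

Suppose that the likely events above hold, and that $E_J$ fails for a set $J$ with $U_J=U$. Then $U_J\in(t_0,t_1]$, and at time $U_J$ some $J'\neq J$ lies in exactly $y$ edges not containing $J$, where $|y-d|\le g$. Given $U_J=t\le t_1$, this has probability at most $2p_y(t)$ for each $J'$ and $y$. Indeed, with probability at least $1/2$ no edge of $\cH_t$ contains $J\cup J'$.

The mean degree at time $t_0$ is at least $d+g$ by the central limit theorem, since $g=o(\sqrt d)$. It is at most $d+O(\sqrt{d\log n})$ by Chernoff's bound. The lower bound gives $p_y(t)\le p_y(t_0)$ for $t\ge t_0$ and $y\le d+g$. Both bounds and~\eqref{eq:ratio} show that the numbers $p_y(t_0)$ with $|y-d|\le g^2$ agree up to a factor $1+o(1)$. Those with $y<d$ sum to at most $\omega/N$, so each is at most $2\omega/(Ng^2)$. The expected number of triples $(J,J',y)$ as above is therefore at most
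\[
N\cdot\frac\omega N\cdot N(2g+1)\cdot\frac{4\omega}{Ng^2}=o(1).
\]
This proves Theorem~\ref{thm:degree}.\qed

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $n$ is large. All asymptotic notation in this section is uniform in $k$, $j$ and the parameter $s$ introduced below.

\subsection{Very small $\ell$}
Suppose that $\ell<\sqrt{\log n}$, so that $D\le2^\ell=n^{o(1)}$, and let $t_0=n^{-1/10}$. With probability $1-n^{-1/10+o(1)}$ a given $j$-set is isolated at time $t_0$, and then $\kappa=\gamma=0$ up to that time.

Let $t\ge t_0$ and $|\cS|<\gamma(\cH_t)\le\ell$. Deleting $\cS$ isolates no $j$-set and destroys at most $\ell D=n^{o(1)}$ edges. So it suffices to join any two surviving edges by a walk of surviving edges in which consecutive edges share $k-1$ vertices. This is trivial if $k\ge n-1$. Otherwise, consider $(k+1)$-sets $P,P'$ with $|P\cap P'|=k$; there are at most $n^{2\ell}$ such pairs. The number of $v\in P\cap P'$ for which $P-v$ and $P'-v$ are both in $\cH_{t_0}$ is binomial with mean $(1+o(1))n^{4/5}$. With probability $1-o(1/n)$ it exceeds $n^{3/4}$ for all $P,P'$, and then for each $P,P'$ one of these pairs of edges survives. The two edges of such a pair share $k-1$ vertices, as do any two edges inside $P$. Since the Johnson graph on $(k+1)$-sets is connected, the required walks exist.

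\subsection{Splits}
From now on $\ell\ge\sqrt{\log n}$. We will use the estimates
\begin{equation}\label{eq:L}
\log n\le L\le\ell^3,\qquad\log j=o(L),\qquad L\ge\tfrac12\ell\log n\ \text{ if }\ell<\sqrt n.
\end{equation}
For the middle one, note that either $j\le\log n$, or $\min\{j,\ell\}\ge\sqrt{\log n}$ and hence $L/\log n\to\infty$.

Let $T_s$ be the first time at which $\gamma>s$. If $\kappa(\cH_t)<\gamma(\cH_t)$ for some $t$, then by Lemma~\ref{lem:link} there is an $s$ with $T_s\le t$ such that $\cH_t$ has an $s$-cut $(I,S)$. This is also an $s$-cut of $\cH_{T_s}$. At time $T_s$ no vertex $v$ is isolated in $\lk(I)-S$, since $S$ does not cover $\lk(I+v)$.

Fix $s$, and write $T=T_s$, $b=\ell-s$ and $m=b+1$. A \emph{split} is a triple $(I,W,A)$ in which $I$ is a $(j-1)$-set, $W\subseteq V\setminus I$ is an $m$-set, $\lk(I)[W]$ is disconnected and has no isolated vertex, and $A$ is a smallest component of it. Then $u\le|A|\le m/2$, so we may assume that $b\ge2r+1$. Set
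\[
\rho=\frac br>2,\quad Y=\binom br,\quad\Phi=L+\log\binom\ell s,\quad t^+=\frac{2\Phi}Y,\quad\zeta=L+\min\{s,b\}.
\]
Call a probability \emph{negligible} if it is $O(\zeta^{-2})$. Since $\sum_s\zeta^{-2}=O(1/L)$, it suffices to prove that \emph{the probability of a split at time $T$ is negligible}. Note that $\zeta\le2\Phi$ and $\Phi\le L+\ell$.

For a $j$-set $J$ and an $s$-set $S\subseteq V\setminus J$, let $\cK(J,S)$ be the family of the $Y$ $k$-sets that contain $J$ and avoid $S$. There are $e^\Phi$ pairs $(J,S)$, and $T>t$ if and only if some $\cK(J,S)$ contains no edge of $\cH_t$. In particular $\Pr(T>t^+)\le e^{-\Phi}$, so we may assume that $T\le t^+$. By considering a random member of $\cK(J,S)$, we see that
\begin{equation}\label{eq:overlap}
|\cK(J,S)\cap\cK(J',S')|\le Y\min\big\{\rho^{-|J'\setminus J|},\,(1-1/\rho)^{|S'\setminus S|}\big\}.
\end{equation}
Similarly, at most $D\rho^{-|J'\setminus J|}$ $k$-sets contain both $J$ and $J'$.

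\begin{lemma}\label{lem:nosplit}
Let $a_0\ge2$ and $\Lambda>0$. The probability that there is a split with $|A|\ge a_0$ at some time in $[\Lambda/Y,t^+]$ is negligible if
\begin{enumerate}
\item[(i)] $\Lambda=0.8\Phi$ and $\log m=o(\Phi)$; or
\item[(ii)] $\log\Phi=o(\Lambda)$ and $\Lambda\min\{a_0,\rho\}\ge40\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $(j/m)e^\Phi$ pairs $(I,W)$. Fix one, and apply Lemma~\ref{lem:trees} to $W$ with $t=t^+$, so that $\Delta=2\Phi$. Let $h=\lceil3m/u\rceil\ge\rho$, and note that $\binom mu=(m/u)Y\ge2Y$.

Suppose first that $a:=|A|<h$. Then $A$ is the vertex set of a member of $\cT_a$ that is present at time $t^+$. At time $\Lambda/Y$, all
\[
X_a=\tbinom mu-\tbinom au-\tbinom{m-a}u
\]
$u$-subsets of $W$ meeting both $A$ and $W\setminus A$ are absent. These two events are independent. Now $X_a$ is non-decreasing for $a\le m/2$. We have $X_2=(2-1/\rho)Y$ if $r\ge2$, and $X_2=2(b-1)$ if $r=1$. Hence $X_a\ge4Y/3$. Also, using $(a/m)^u\le\frac12(1-(1-a/m)^u)$ and $au/m<3$,
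\[
X_a\ge\tbinom mu\big(1-(1-a/m)^u-(a/m)^u\big)\ge\tfrac12\tbinom mu(1-e^{-au/m})\ge aY/8.
\]

If instead $|A|\ge h$, then two different components each contain a member of $\cT_h$, and all $u$-subsets of $W$ meeting both of these members are absent. A random $u$-subset of $W$ misses a given $h$-set with probability at most $e^{-3}<0.05$. So the number of absent sets is at least $0.9(m/u)Y\ge\max\{4/3,h/8\}Y$. Again they are distinct from the edges required to be present.

The probability in question is therefore at most
\[
jm\,e^\Phi\sum_{g\ge\min\{a_0,h\}}(8\Phi)^{2g}e^{-\Lambda\max\{4/3,\,g/8\}}.
\]
In case (i) we have $jm=e^{o(\Phi)}$ and $\max\{4/3,g/8\}\ge1.32+g/800$, so this is at most $e^{-\Phi/20}$. In case (ii) we have $jm\le e^{2\Phi}$ and the $g$-th term is at most $e^{-\Lambda g/10}$, so this is at most $2e^{-\Phi}$.
\end{proof}

\begin{lemma}\label{lem:code}
If $\rho>\ell^{1/4}$, then there is a family $\cJ$ of $N^{1-o(1)}$ $j$-sets such that $\rho^{-|J'\setminus J|}\le L^{-9}$ for all distinct $J,J'\in\cJ$.
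\end{lemma}

\begin{proof}
If $L\le\ell^{1/36}$, take all $j$-sets. Otherwise $L/\log n\to\infty$: this is clear if $\ell\ge\sqrt n$, and follows from~\eqref{eq:L} if not. Greedily choose at least $N/(n+1)^{216}$ $j$-sets with $|J'\setminus J|\ge108$ for distinct members. This suffices because $\rho^{108}\ge\ell^{27}\ge L^9$.
\end{proof}

\subsection{Excluding splits at time $T$}
Let $\eps>0$ be a sufficiently small absolute constant, and set $x_0=80/\eps$ and $y_0=4x_0e^{x_0}$. We distinguish five cases. In Cases 2--5 we assume that $b>\eps\ell$.

\case1 $b\le\eps\ell$.

Here $\Phi\ge b\log2$, so $\log m=o(\Phi)$. By Lemma~\ref{lem:nosplit}(i) it suffices to show that $\Pr(T\le t)$ is negligible for $t=0.8\Phi/Y$. Let
\[
b'=b+\lfloor b/(50r)\rfloor,\quad w=\lfloor\ell/(50b')\rfloor,\quad\beta=6w^{-1/10},\quad z=b'\beta^r\log w.
\]
By choosing $\eps$ small we can make $w$ larger than any given constant. Fix $b'$ disjoint parts of $w$ vertices each, with union $V'$. The function $x\mapsto\log\binom{j+x}j=\sum_{i\le j}\log(1+x/i)$ is concave and vanishes at $0$, so at least $N^{0.98}$ $j$-sets avoid $V'$. Their links, restricted to $V'$, are independent copies of $G=G(b'w,t)$. We claim that $G$ has an independent $b$-set with probability at least $N^{-0.9}$. This gives $\Pr(T\le t)\le\exp(-N^{0.08})$, which is negligible.

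We have $\binom{b'}r\le e^{1/25}Y$ and $\log\binom\ell b\le b\log(e\ell/b)\le1.05\,b'\log w$. Therefore
\[
t\tbinom{b'}r\le0.85\Phi\le0.85L+0.9\,b'\log w.
\]
Let $X$ count the independent sets of $G$ with exactly one vertex in each part. The overlap of two random transversals has distribution $\Bi(b',1/w)$, and $\binom ir\le\binom{b'}r(i/b')^r$. Splitting the sum at $i=\beta b'$, we obtain
\begin{align*}
\frac{\EE X^2}{(\EE X)^2}&=\sum_i\Pr\big(\Bi(b',1/w)=i\big)e^{t\binom ir}\\
&\le N^{0.85}\Big(e^z+\sum_{i>\beta b'}\Big(\frac{eb'}{iw}\Big)^iw^{0.9i}\Big)\le2N^{0.85}e^z,
\end{align*}
since the $i$-th term of the last sum is at most $(e/6)^i$. Thus $\Pr(X>0)\ge\frac12N^{-0.85}e^{-z}$. This proves the claim if $z\le L/25$.

Otherwise $\Pr(X>0)\ge e^{-23z}$. Let $Q$ be the largest size of an independent set with at most one vertex in each part. Group the $r$-sets according to the last part that they meet. Changing one group changes $Q$ by at most $1$, so~\eqref{eq:mcd} gives $\EE(b'-Q)\le\sqrt{23zb'/2}$. For $\beta\le1/4$ we have $r^2\beta^r\le\beta$. So by Markov's inequality, with probability at least $1/2$,
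\[
b'-Q\le7\sqrt{zb'}\le\frac{7b'}r\sqrt{\beta\log w}\le\frac b{50r}.
\]
As $b'-Q$ is an integer, this implies $Q\ge b$, and the claim follows.

\case2 $r\ge\ell^{1/4}$ and $\Phi\ge\rho\ell^{1/20}$.

Again $\log m=o(\Phi)$, and it suffices to show that $\Pr(T\le t)$ is negligible for $t=0.8\Phi/Y$. Let $i_0=3\rho\log\Phi$. We have $\log\Phi=O(\log\ell)$ by~\eqref{eq:L}, and we claim that $i_0\log n=o(\Phi)$. If $\ell\ge\sqrt n$, this follows from $\Phi\ge\rho\ell^{1/20}$. If $\ell<\sqrt n$, it follows from $\Phi\ge\frac12\ell\log n$ and $\rho\le\ell^{3/4}$.

By~\eqref{eq:overlap}, the families $\cK(J,S)$ and $\cK(J',S')$ share at most $Y\Phi^{-3}$ sets unless both $|J'\setminus J|$ and $|S'\setminus S|$ are at most $i_0$. For a given $(J,S)$ there are at most $(n+1)^{4i_0}=e^{o(\Phi)}$ such pairs $(J',S')$. So we can greedily choose $e^{(1-o(1))\Phi}$ of the families, any two sharing at most $Y\Phi^{-3}$ sets. Each contains no edge of $\cH_t$ with probability $e^{-0.8\Phi}$. Lemma~\ref{lem:second} gives $\Pr(T\le t)=O(\Phi^{-2})$.

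\case3 Case 2 does not apply and $\rho\le\ell^{1/4}$.

Here $r\ge\eps\ell^{3/4}$, so $\Phi<\rho\ell^{1/20}\le\ell^{0.3}$. Also $u^2/m\ge b/(2\rho^2)\ge\eps\sqrt\ell/2$. A split contains two disjoint edges of $\lk(I)[W]$. At time $t^+$, the expected number of choices of $I$, $W$ and two such edges is at most
\[
je^\Phi\Big(t^+\tbinom mu\Big)^2e^{-u^2/m}\le e^{2\Phi}(2\Phi m)^2e^{-\eps\sqrt\ell/2}\le e^{-\ell^{0.4}},
\]
which is negligible.

\case4 Case 2 does not apply, $\rho>\ell^{1/4}$ and $s\ge y_0\rho$.

Let $\Lambda=\max\{x_0\rho,L/2\}$ and $t=\Lambda/Y$. We check condition (ii) of Lemma~\ref{lem:nosplit} with $a_0=u$. Certainly $\log\Phi=O(\log\ell)=o(\Lambda)$. If $r\ge\ell^{1/4}$, then $\Phi<\rho\ell^{1/20}$, while $\Lambda\min\{u,\rho\}\ge\rho\ell^{1/4}$. If $r<\ell^{1/4}$, we use $r=b/\rho\ge\eps s/\rho\ge160$ to obtain
\[
\Lambda\min\{u,\rho\}\ge\Lambda r\ge\max\{80\ell,80L\}\ge40\Phi.
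\]
It remains to show that $\Pr(T\le t)$ is negligible.

Suppose that $\Lambda=L/2$. Choose one family $\cK(J,S)$ for each $J\in\cJ$, where $\cJ$ is given by Lemma~\ref{lem:code}. Each contains no edge of $\cH_t$ with probability $N^{-1/2}$, so~\eqref{eq:overlap} and Lemma~\ref{lem:second} give $\Pr(T\le t)=O(L^{-8})$. This is negligible because $L>\ell^{1/4}$.

Now suppose that $\Lambda=x_0\rho$. Scan the vertices of the link of a fixed $j$-set, keeping each vertex that forms no edge with those kept so far. When $i<b$ vertices have been kept, the next is kept with probability $\exp(-t\binom i{r-1})$, independently of the past, and $t\binom i{r-1}\le t\binom{b-1}{r-1}=x_0$. If the supply of vertices were unlimited, the number $R$ of rejections before $b$ vertices are kept would be a sum of independent geometric variables with means
\[
\mu_i=e^{t\binom i{r-1}}-1\le\min\big\{e^{x_0},\,e^{x_0}t\tbinom i{r-1}\big\}\qquad(0\le i<b).
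\]
Thus $\sum_i\mu_i\le e^{x_0}tY\le s/4$. With $\lambda=e^{-x_0}/2$ we have
\[
\EE(1+\lambda)^R=\prod_i(1-\lambda\mu_i)^{-1}\le e^{\lambda s/2},
\]
so $\Pr(R>s)\le e^{-\lambda s/4}$. This is negligible because $L=O(\rho)=O(s)$. If $R\le s$, then the $\ell=b+s$ available vertices suffice to find an independent $b$-set, and so $T>t$.

\case5 $\rho>\ell^{1/4}$ and $s<y_0\rho$.

In this case $D\le(1+s/(b-r))^rY\le e^{2y_0}Y$. Moreover $\Phi\le(L+s)\log\ell$, so $\log\Phi=o(L+s)$.

Let $t_1=(L+s)/(4D)$. Then $\Pr(T\le t_1)$ is negligible. Indeed, if $s\ge L$, then at time $t_1$ a fixed $j$-set has degree above $s$ with probability at most $e^{-s/6}$. If $s<L$, then each $j$-set is isolated at time $t_1$ with probability at least $N^{-1/2}$, and by Lemmas~\ref{lem:second} and~\ref{lem:code} some $j$-set is isolated with probability $1-O(L^{-8})$. Since $t_1Y=\Omega(L+s)$, Lemma~\ref{lem:nosplit}(ii) now excludes splits with $|A|\ge\ell^{1/8}$.

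Let $u\le a<\ell^{1/8}$. For disjoint sets $I$ and $A$ of sizes $j-1$ and $a$, let $G_A$ consist of the $r$-sets $e\subseteq V\setminus(I\cup A)$ such that $e+v\in\lk(I)$ for some $v\in A$. At time $t$, this is the union of $a$ independent copies of $G(\ell+1-a,t)$, so it is distributed as $G(\ell+1-a,at)$. It is independent of $\lk(I)[A]$. If $(I,W,A)$ is a split at time $T\in(t,t^+]$, then $\lk(I)[A]$ is connected at time $t^+$. Furthermore, the $s$ vertices outside $I\cup W$ cover $G_A$ at time $t$. By Lemma~\ref{lem:trees}, the expected number of pairs $(I,A)$ with $|A|=a$ for which $\lk(I)[A]$ is connected at time $t^+$ is at most $Nj(4t^+D)^a=Ne^{o(a(L+s))}$. Hence for every $t$,
\begin{equation}\label{eq:small}
\Pr\big(t<T\le t^+,\text{ split with }|A|=a\text{ at time }T\big)\le Ne^{o(a(L+s))}P_a(at),
\end{equation}
where $P_a(t):=\Pr(\cov(G(\ell+1-a,t))\le s)$.

We first bound $P_a(t)$ crudely, for $1\le a<\ell^{1/8}$. Let $c_1=e^{-2y_0}/4$. A set of at most $s$ vertices is avoided by at least $\binom{b+1-a}r\ge(1-a/\rho)Y\ge2c_1D$ of the $r$-sets. Each vertex of a minimal cover lies in an edge containing no other vertex of the cover, and there are at most $rD/\ell$ choices for this edge. Summing over the possible minimal covers gives
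\begin{equation}\label{eq:crude}
P_a(t)\le\sum_{i\le s}\frac{(rtD)^i}{i!}e^{-2c_1tD}\le(r/c_1)^se^{-c_1tD}.
\end{equation}
Since $r<a$ in~\eqref{eq:small}, there is a constant $a_1$ such that for $a\ge a_1$ and $t=t_1$ its right-hand side is at most $e^{-c_1a(L+s)/8}$. The sum over these $a$ is negligible.

It remains to treat $u\le a<a_1$. In particular, $r$ is now bounded. Let $K\ge1$ be a constant to be chosen below.

\smallskip\noindent\emph{Case 5a: $s\le KL$.}
Define $t_2$ by $P_1(t_2)=N^{-0.9}$. Then $t_2D=O(L)$ by~\eqref{eq:crude}. Applying Lemma~\ref{lem:second} to the events $\cov(\lk(J))\le s$ for $J\in\cJ$ gives $\Pr(T\le t_2)=O(L^{-8})$, which is negligible. We can obtain $G(\ell,t_2)$ from $G(\ell+1-a,t_2)$ by adding $a-1$ vertices. These are all isolated with probability at least $e^{-t_2arD/\ell}=N^{-o(1)}$, so $P_a(t_2)\le N^{-0.9+o(1)}$. A cover of a union covers each part, so
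\[
P_a(at_2)\le P_a(t_2)^2\le N^{-1.8+o(1)}.
\]
Thus~\eqref{eq:small} with $t=t_2$ is at most $N^{-0.8+o(1)}$, which is negligible.

\smallskip\noindent\emph{Case 5b: $s>KL$.}
Let $f(t)=\EE\cov(G(\ell,t))$, which increases continuously from $0$ to $\ell-r+1>s$. For a constant $\eta\in(0,1/2]$, define $t_2$ by $f(t_2)=(1-\eta)s$. Then
\[
s/2\le t_2D\le C_1s
\]
for a constant $C_1$ not depending on $\eta$. The lower bound holds because $f(t)\le tD$. For the upper bound, if $t_2D>C_1s$ with $C_1$ large, then~\eqref{eq:crude} gives $P_1(t_2)\le e^{-s}$, and so $f(t_2)\ge(1-e^{-s})s$, a contradiction.

Consider the edges born in $(t_2,2t_2]$ that meet no other edge of $G(\ell,2t_2)$. Each adds $1$ to the cover number. Since $s\le\ell\le D$, both $t_2$ and $t_2D/\ell$ are at most $C_1$. Hence
\[
f(2t_2)-f(t_2)\ge D(e^{-t_2}-e^{-2t_2})e^{-2t_2r^2D/\ell}\ge c_2s,
\]
where $c_2\in(0,1]$ is a constant not depending on $\eta$. Take $\eta=c_2/2$, so that $f(2t_2)\ge(1+\eta)s$. One edge changes the cover number by at most $1$, so~\eqref{eq:freedman} gives a constant $c_3>0$ with
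\[
\Pr\big(\cov(G(\ell,t_2))>s\big)\le e^{-c_3s},\qquad\Pr\big(\cov(G(\ell,2t_2))\le s+a_1\big)\le e^{-c_3s}.
\]
By the first inequality, $\Pr(T\le t_2)$ is negligible. Adding $a-1$ vertices raises the cover number by less than $a_1$, so the second gives $P_a(at_2)\le P_a(2t_2)\le e^{-c_3s}$. With $K=\max\{1,2/c_3\}$, the bound~\eqref{eq:small} for $t=t_2$ is at most $e^{-c_3s/3}$, which is negligible.

\smallskip
In all five cases the probability of a split at time $T$ is negligible. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remark}
Theorem~\ref{thm:main} places no restriction on $k\ge3$, $j$ or the number of edges, although we have not tried to optimise its error probability. Theorem~\ref{thm:degree}, on the other hand, is proved only for fixed $k$ and $j$. When these grow with $n$, and $d\ge2$ and $j\le k-2$, it remains to determine for which $d$ we have $\tau_\gamma(d)=\tau_\delta(d)$ whp. By Theorem~\ref{thm:main}, this would also determine when the minimum degree governs $d$-strong $j$-connectivity in that range.

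\end{document}
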